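\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
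\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Nonminimal stacks without SOD]{Nonminimal Deligne--Mumford stacks without semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Kawatani and Okawa predicts that a smooth proper variety or Deligne--Mumford stack is minimal whenever its derived category has no non-trivial semiorthogonal decomposition. We disprove it for stacks, in every positive characteristic and every positive dimension. One counterexample is the rigidified moduli stack of stable elliptic curves in characteristic $2$ or $3$, whose anticanonical bundle is ample. More generally, we determine which weakly ramified stacky curves have a decomposable derived category. The examples are wild, and the conjecture for varieties and tame stacks remains open.
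\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth proper variety or Deligne--Mumford (DM) stack over a field $\bfk$. Since the work of Bondal--Orlov \cite{BO} and Kawamata \cite{Kaw}, the steps of the minimal model program are expected to show up as \emph{semiorthogonal decompositions} (SODs) of $\Db(\coh X)$. Kawatani and Okawa, working in this generality, singled out the most basic part of this expectation. Recall that $X$ is \emph{minimal} if $\omega_X$ is nef.

\begin{conjecture}[{\cite[Conjecture 1.1]{KO}}]\label{cj:KO}
If $\Db(\coh X)$ has no non-trivial SOD, then $X$ is minimal.
\end{conjecture}

For smooth projective curves, both the conjecture and its converse were established by Okawa \cite{Oka11}. For complex projective varieties the conjecture is now known up to dimension four, by Wu and Zhang \cite{WZ}. In the converse direction, the methods of \cite{KO} led to the determination of all minimal complex surfaces which admit an SOD \cite{Oka23,Pir25}. The stronger expectation that every inequality of canonical divisors gives a fully faithful functor was recently disproved in \cite{ZZ}, but this does not decide Conjecture \ref{cj:KO}. To our knowledge no counterexample to it was known, among varieties or among stacks.

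The purpose of this paper is to provide such counterexamples.

\begin{theorem}[$=$ Example \ref{eg:main}, Corollary \ref{cr:counter} and Theorem \ref{th:product}]\label{th:intro}
Let $\bfk$ be an algebraically closed field of positive characteristic. For every $n\ge1$ there is a smooth proper DM stack $X$ of dimension $n$ over $\bfk$, with trivial generic stabilizer and smooth projective coarse moduli space, such that $\omega_X$ is not nef and $\Db(\coh X)$ has no non-trivial SOD. For $n=1$ the bundle $\omega_X^{-1}$ is ample.
\end{theorem}

A classical moduli stack is among the examples. Let $\mathcal{M}$ be the rigidification of $\overline{\mathcal{M}}_{1,1}$ along the generic automorphism group $\{\pm1\}$. In characteristic different from $2$ and $3$ it is the weighted projective stack $\bP(2,3)$, which has a full exceptional collection of five line bundles.

\begin{corollary}[$=$ Corollary \ref{cr:modular}]
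In characteristics $2$ and $3$ the category $\Db(\coh\mathcal{M})$ has no non-trivial SOD, although $\deg\omega_{\mathcal{M}}=-5/6$.
\end{corollary}

Both statements come from an extension of Okawa's theorem to stacky curves. A stacky curve is \emph{weakly ramified} if the second ramification groups of its stabilizers are trivial (Definition \ref{df:weak}). This includes all tame stacky curves.

\begin{theorem}[$=$ Theorem \ref{th:classification}]\label{th:intro2}
Let $X$ be a weakly ramified stacky curve over an algebraically closed field $\bfk$ of characteristic $p>0$. Then $\Db(\coh X)$ has a non-trivial SOD if and only if one of the following holds.
\begin{enumerate}
\item[(a)] Some point of $X$ has a non-trivial stabilizer of order prime to $p$.
\item[(b)] $X\simeq[\bP^1/V]$ for a finite, possibly trivial, group of translations $V\subset\bfk$.
\end{enumerate}
\end{theorem}

The criteria of \cite{KO} need either sections of $\omega_X$ or its topological triviality, so they say nothing when $\omega_X$ has negative degree. Moreover, $\coh X$ has infinite homological dimension when $X$ is wild, so complexes need not split into their cohomology sheaves as they do in \cite{Oka11}.

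Our substitute for a section of $\omega_X$ is the class in $H^1$ of the canonical module given by the residue sequence at a wild point. If this class acts trivially on a complex, then the fiber of the complex at that point carries an operator whose generalized eigenspaces are permuted freely by the wild inertia group. Together with semiorthogonality, this forces the differentials of a minimal complex to vanish (Proposition \ref{pr:key}). It follows that the projections of suitable test objects are sheaves. These are then excluded by the Riemann--Roch theorem if they have positive rank, and by comparing two semi-invariants if they are torsion.

The local arguments occupy Section \ref{sc:local}. Theorem \ref{th:intro2} is proved in Section \ref{sc:curves}, and Section \ref{sc:higher} treats products with abelian varieties.

We emphasize what is not proved here. All our examples are wild and have negative Kodaira dimension. We do not settle Conjecture \ref{cj:KO} for varieties, for tame stacks, or under the additional assumption that the Kodaira dimension is non-negative.

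\begin{notation}
From now on $\bfk$ is algebraically closed of characteristic $p>0$. Modules are finitely generated left modules. For an integer $i$ we write $\Ext^i(E,E')=\Hom(E,E'[i])$. The symbol $\chi$ always denotes an Euler characteristic.
\end{notation}

\section{Preliminaries}

\subsection{Stacky curves}

A \emph{stacky curve} is a smooth proper connected DM stack $X$ of dimension one over $\bfk$ with trivial generic stabilizer. Its coarse moduli space $\pi\colon X\to C$ is a smooth projective curve, whose genus is denoted by $g$.

Let $\xi$ be a closed point with stabilizer $G=G_\xi$. We call $\xi$ \emph{stacky} if $G\ne1$. The group $G$ acts faithfully on $S=\bfk[[t]]$, the ring $R=S^G=\bfk[[z]]$ is the completed local ring of $C$, and
\[
X\times_C\operatorname{Spec}R\simeq[\operatorname{Spec}S/G]
\]
(see \cite[Lemma 2.2.3]{AV}). Let $K\subset L$ be the fraction fields of $R\subset S$.

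We recall some facts from \cite[Chapter IV, \S\S1--2]{Ser}. One has $G=P\rtimes\mu$, where $P$ is a $p$-group of order $q$ and $\mu$ is cyclic of order $m$ prime to $p$. The point $\xi$ is \emph{tame} if $q=1$ and \emph{wild} otherwise. We choose $t$ so that $\mu$ acts on it through a faithful character $\rho$. The congruence
\[
\sigma(t)\equiv t+\theta(\sigma)t^2\pmod{t^3}\qquad(\sigma\in P)
\]
defines a homomorphism $\theta\colon P\to\bfk$, whose kernel is the second ramification group. If $\delta_\xi$ is the exponent of the different of $S/R$, then
\begin{equation}\label{eq:canonical}
\omega_X\simeq\pi^*\omega_C\Bigl(\sum_\xi\delta_\xi\,\xi\Bigr),\qquad
\deg\omega_X=2g-2+\sum_\xi\frac{\delta_\xi}{|G_\xi|}.
\end{equation}

\begin{definition}\label{df:weak}
The point $\xi$ is \emph{weakly ramified} if $\theta$ is injective, or equivalently if $\delta_\xi=qm+q-2$. The curve $X$ is \emph{weakly ramified} if all its points are.
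\end{definition}

We have $\theta(\tau\sigma\tau^{-1})=\rho(\tau)\theta(\sigma)$ for $\tau\in\mu$. Hence at a weakly ramified point $\mu$ acts freely on $P\setminus\{1\}$, and $m$ divides $q-1$.

\begin{example}\label{eg:main}
Let $q\ge3$ be a power of $p$ and let $m>1$ divide $q-1$. The group $G=\mathbb{F}_q\rtimes\mu_m$ acts on $\bP^1$ by affine transformations of a coordinate $w$, with quotient map $j=(w^q-w)^m$. The action on $\bA^1\setminus\mathbb{F}_q$ is free, with quotient $\bA^1_j\setminus\{0\}$. Gluing $[(\bP^1\setminus\mathbb{F}_q)/G]$ and $\bA^1_j$ along this open set, we get a stacky curve $X_{q,m}$ with coarse space $\bP^1$. Its only stacky point is $j=\infty$, where the stabilizer is $G$.

The translation by $v$ sends $t=1/w$ to $t/(1+vt)$, so $X_{q,m}$ is weakly ramified. By \eqref{eq:canonical},
\[
\deg\omega_{X_{q,m}}=-1+\frac{q-2}{qm}<0.
\]
\end{example}

\subsection{Modules over the skew group ring}

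Coherent sheaves on $[\operatorname{Spec}S/G]$ are modules over the finite $R$-algebra $\Lambda=S\rtimes G$. We have $\Lambda/t\Lambda=\bfk G$, and $\Lambda\otimes_RK\simeq\End_K(L)$ is semisimple. For $i\in\bZ$ let $e_i\in\bfk\mu$ be the idempotent of the character $\rho^i$. The indecomposable projective modules are the $\Lambda e_i$ with $i\in\bZ/m$, and each has rank $q$ over $S$.

Tensor products of $\Lambda$-modules are taken over $S$, with the diagonal action of $G$. The tensor product of a projective module with an $S$-free module is projective. A complex is \emph{$\Lambda$-perfect} if it is quasi-isomorphic to a bounded complex of projective $\Lambda$-modules. The latter can be chosen \emph{minimal}, meaning that the image of each differential lies in the radical.

For $E\in\Db(\coh X)$ let $E_\xi\in\Db(\fmod\Lambda)$ be its completion at $\xi$. Put
\[
\cE^i(E,E')=\cH^i\bigl(\bR\pi_*\bR\cHom(E,E')\bigr).
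\]
These are coherent sheaves on $C$, and infinitely many of them may be non-zero. By flat base change the completed stalk of $\cE^i(E,E')$ at $\pi(\xi)$ is $\Ext^i_\Lambda(E_\xi,E'_\xi)$. Since $C$ is a curve, there are exact sequences
\begin{equation}\label{eq:leray}
0\to H^1(C,\cE^{i-1}(E,E'))\to\Ext^i(E,E')\to H^0(C,\cE^i(E,E'))\to0.
\end{equation}

\begin{lemma}\label{lm:perfect}
If $a\in\Db(\fmod\Lambda)$ satisfies $\Ext^i_\Lambda(a,a)=0$ for $i\gg0$, then $a$ is $\Lambda$-perfect.
\end{lemma}

\begin{proof}
Let $T$ be the sum of the simple $\Lambda$-modules. Since $S$ is regular, $\RHom_S(a,T)$ belongs to $\Db(\fmod\bfk G)$. By the finite generation theorem of Evens and Venkov \cite{Eve},
\[
\Ext^*_\Lambda(a,T)=H^*(G,\RHom_S(a,T))
\]
is a finitely generated module over $H^*(G,\bfk)$. The action factors through the map $H^*(G,\bfk)\to\Ext^*_\Lambda(a,a)$, $\zeta\mapsto\zeta\otimes\mathrm{id}_a$, so classes of large degree act as zero. Therefore $\Ext^i_\Lambda(a,T)=0$ for $i\gg0$, and the minimal projective resolution of $a$ is bounded.
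\end{proof}

Serre duality fails on a wild stack, but it survives for $\Lambda$-perfect complexes. Write $\omega=S\,dt$ and $\omega_R=R\,dz$. We say that a vector bundle $F$ on $X$ is \emph{locally projective} if every $F_\xi$ is a projective $\Lambda$-module. In this case $R^i\pi_*F=0$ for $i>0$.

\begin{lemma}\label{lm:duality}
\begin{enumerate}
\item If $a$ and $b$ are $\Lambda$-perfect, then
\[
\RHom_\Lambda(a,b\otimes\omega)\simeq\RHom_R(\RHom_\Lambda(b,a),\omega_R).
\]
\item If $F$ is a locally projective bundle on $X$, then $\chi(F^\vee\otimes\omega_X)=-\chi(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a projective $\Lambda$-module $N$, consider the evaluation pairing
\[
N^G\times\Hom_S(N,\omega)^G\to(\omega\otimes_SL)^G=\omega_R\otimes_RK.
\]
We claim that it is a perfect pairing with values in $\omega_R$. It suffices to treat $N=\Lambda$. The pairing is then identified with $S\times\omega\to\omega_R\otimes_R K$, $(f,\eta)\mapsto\sum_{\gamma\in G}\gamma(f\eta)$. The claim follows because $\omega$ is the inverse different multiplied by $dz$.

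Taking $N=\Hom_S(F',F)$ for projective modules $F,F'$, we obtain an isomorphism
\[
\Hom_\Lambda(F,F'\otimes\omega)\simeq\Hom_R(\Hom_\Lambda(F',F),\omega_R),
\]
natural in $F$ and $F'$. This gives (1). In the situation of (2) the claim gives $\pi_*(F^\vee\otimes\omega_X)\simeq(\pi_*F)^\vee\otimes\omega_C$, and we apply Serre duality on $C$.
\end{proof}

\subsection{Semiorthogonal decomposition}

We use the definition of \cite{KO}. An SOD $\cT=\la\cA,\cB\ra$ of a triangulated category consists of strictly full triangulated subcategories with $\Hom(\cB,\cA)=0$ such that every object $E$ fits into a triangle
\begin{equation}\label{eq:triangle}
b\to E\to a\to b[1],\qquad a\in\cA,\quad b\in\cB.
\end{equation}
No further admissibility is required. The SOD is \emph{trivial} if $\cA=0$ or $\cB=0$.

\begin{remark}\label{rm:sod}
We shall use two standard facts.
\begin{enumerate}
\item On a smooth DM stack, the duality $E^\vee=\bR\cHom(E,\cO)$ turns an SOD $\la\cA,\cB\ra$ into the SOD $\la\cB^\vee,\cA^\vee\ra$.
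\item If $E$ is a classical generator of $\cT$, then the objects $a$ and $b$ in \eqref{eq:triangle} classically generate $\cA$ and $\cB$. Conversely, suppose that $\cT$ is idempotent complete, that $\Ext^*(b,a)=0$, and that $a\oplus b$ is a classical generator. Then the thick subcategories generated by $a$ and $b$ form an SOD. Indeed, the triangles \eqref{eq:triangle} are functorial, so the objects which admit one form a thick subcategory.
\end{enumerate}
\end{remark}

\section{Local situation}\label{sc:local}

Throughout this section we fix a weakly ramified point and keep the notation above.

\subsection{Constraints on differentials by logarithmic forms}

Let $a=(F^\bullet,\partial)$ be a bounded complex of projective $\Lambda$-modules. A chain map $\phi\colon a\to a\otimes\omega[1]$ is a family of $\Lambda$-linear maps $\phi^j\colon F^j\to F^{j+1}\otimes\omega$ with $\partial\phi+\phi\partial=0$. We say that $\phi$ is \emph{inner at $i$} if
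\begin{equation}\label{eq:inner}
\phi^i=\partial^ih+h'\partial^i
\end{equation}
for some $\Lambda$-linear maps $h\colon F^i\to F^i\otimes\omega$ and $h'\colon F^{i+1}\to F^{i+1}\otimes\omega$. This holds, for example, if $\phi$ is homotopic to a chain map whose $i$th component vanishes.

\begin{proposition}\label{pr:key}
Let $a=(F^\bullet,\partial)$ be a minimal bounded complex of projective $\Lambda$-modules and let $i\in\bZ$. Suppose that every chain map $a\to a\otimes\omega[1]$ whose homotopy class is $R$-torsion is inner at $i$. Then $\partial^i=0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $\omega_{\log}=S\,dt/t$. The residue gives an exact sequence of $\Lambda$-modules
\[
0\to\omega\to\omega_{\log}\to\bfk\to0,
\]
where $G$ acts trivially on $\bfk$. Since $F^j$ is projective, the projection $F^j\to\overline F^j:=F^j/tF^j$ lifts to a $\Lambda$-linear map
\[
u^j\colon F^j\to F^j\otimes\omega_{\log}.
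\]
The map $\phi=\partial u-u\partial$ has zero residue, so it is a chain map $a\to a\otimes\omega[1]$. Its class is killed by $z$, because $zu$ takes values in $F^\bullet\otimes\omega$. By hypothesis $\phi$ satisfies \eqref{eq:inner}. Replacing $u^i$ with $u^i-h$ and $u^{i+1}$ with $u^{i+1}+h'$, which does not change the residues, we arrange that
\begin{equation}\label{eq:commute}
\partial^iu^i=u^{i+1}\partial^i.
\end{equation}

\emph{Step 2.} We show that $\partial^i(F^i)\subset tF^{i+1}$. Write
\[
u^j(f)=\bigl(f+t\,\epsilon^j(f)\bigr)\otimes\frac{dt}{t},
\]
where $\epsilon^j$ is an $S$-linear endomorphism of $F^j$. By \eqref{eq:commute} we have $\partial^i\epsilon^i=\epsilon^{i+1}\partial^i$. For $\sigma\in P$,
\[
\sigma\Bigl(\frac{dt}{t}\Bigr)\equiv\bigl(1+\theta(\sigma)t\bigr)\frac{dt}{t}\pmod{t^2\omega_{\log}}.
\]
Let $\overline\epsilon$ be the endomorphism of $\overline F^{i+1}$ induced by $\epsilon^{i+1}$. Comparing $u^{i+1}(\sigma f)$ and $\sigma u^{i+1}(f)$ modulo $t^2$, we find
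\begin{equation}\label{eq:shift}
\overline\epsilon\,\sigma=\sigma\,\bigl(\overline\epsilon+\theta(\sigma)\bigr).
\end{equation}

Let $N\subset\overline F^{i+1}$ be the image of $\partial^i$ modulo $t$. It is a $\bfk G$-submodule and is stable under $\overline\epsilon$. By \eqref{eq:shift}, $\sigma$ maps the generalized eigenspace of $\overline\epsilon|_N$ for an eigenvalue $\lambda$ onto the one for $\lambda+\theta(\sigma)$. As $\theta$ is injective, $P$ permutes these spaces freely, so $N$ is a free $\bfk P$-module.

The index of $P$ is prime to $p$, so $N$ is projective over $\bfk G$, and hence injective. Thus $N$ is a direct summand of $\overline F^{i+1}$. By minimality it is contained in the radical, so $N=0$.

\emph{Step 3.} By Step 2 the map $\psi^i:=u^{i+1}\partial^i$ takes values in $F^{i+1}\otimes t\omega_{\log}=F^{i+1}\otimes\omega$. Clearly $\psi^i\partial^{i-1}=0$, and $\partial^{i+1}\psi^i=0$ by \eqref{eq:commute}. Setting $\psi^j=0$ for $j\ne i$, we obtain a chain map $\psi\colon a\to a\otimes\omega[1]$ which vanishes on cycles. Since $\Lambda\otimes_RK$ is semisimple, $\psi\otimes_RK$ is null-homotopic. Hence the class of $\psi$ is torsion, and $\psi$ is inner at $i$.

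Suppose that $\partial^i\ne0$. Write $\partial^i=t^n\partial'$, where $\partial'$ is $S$-linear and non-zero modulo $t$. The right hand side of \eqref{eq:inner} is divisible by $t^n$, whereas
\[
\psi^i=t^{n-1}(1+t\epsilon^{i+1})\,\partial'\otimes dt
\]
is not. This is a contradiction.
\end{proof}

\subsection{Nonexistence of rigid torsion modules}

At a tame stacky point the simple modules are exceptional. The next result shows that they have no substitute at a wild point. The proof borrows the determinantal semi-invariants of quiver theory \cite{Sch}.

\begin{proposition}\label{pr:rigid}
Assume $P\ne1$. Let $M$ be a $\Lambda$-module of finite length and of projective dimension at most one. If $\Ext^1_\Lambda(M,M)=0$, then $M=0$.
\end{proposition}

\begin{proof}
Suppose $M\ne0$, and take a minimal resolution $0\to F'\xrightarrow{\partial}F\to M\to0$. The vanishing of $\Ext^1$ means that
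\begin{equation}\label{eq:rigid}
\Hom_\Lambda(F',F)=\partial\circ\End_\Lambda(F')+\End_\Lambda(F)\circ\partial.
\end{equation}
In particular every map $F'\to F$ lands in the radical, so $F$ and $F'$ have no common indecomposable summand. They have the same rank over $S$, hence the same number $s\ge1$ of indecomposable summands.

Let $n_i$ and $n_i'$ be the multiplicities of $\Lambda e_i$ in $F$ and $F'$. The sequence $n_i-n_i'$ is $m$-periodic and has sum zero over a period. Starting just after a minimal partial sum, we find $j\ge0$ such that $\sum_{i=j}^{j'}(n_i-n_i')\ge0$ for all $j'\ge j$. Listing the indices in increasing order, we can therefore write
\[
F=\bigoplus_{l=1}^s\Lambda e_{\alpha_l},\qquad F'=\bigoplus_{l=1}^s\Lambda e_{\beta_l},\qquad j\le\alpha_l<\beta_l<j+m.
\]

Consider the $\Lambda$-modules
\[
Y_0=t^jS/t^{j+m}S,\qquad Y_1=t^{j+m}S/t^{j+2m}S.
\]
Both are killed by $z$, and both contain each simple module exactly once as a composition factor. For $\nu=0,1$ the space $\Hom_\Lambda(\Lambda e_i,Y_\nu)=e_iY_\nu$ is spanned by a single power of $t$. Using these bases, define polynomial functions on the finite-dimensional vector space $W=\Hom_\Lambda(F'/zF',F/zF)$ by
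\[
\Delta_\nu(\phi)=\det\bigl(\phi^*\colon\Hom_\Lambda(F,Y_\nu)\to\Hom_\Lambda(F',Y_\nu)\bigr).
\]

The algebraic group $H=\Aut_\Lambda(F/zF)\times\Aut_\Lambda(F'/zF')$ acts on $W$, and each $\Delta_\nu$ is a semi-invariant. As $\Hom_\Lambda(F,-)$ and $\Hom_\Lambda(F',-)$ are exact, the character of $\Delta_\nu$ depends only on the composition factors of $Y_\nu$. So $\Delta_0$ and $\Delta_1$ have the same character.

By \eqref{eq:rigid} the orbit map of $\partial$ has surjective differential, so the orbit of $\partial$ is dense in $W$. A non-trivial linear combination of $\Delta_0$ and $\Delta_1$ which vanishes at $\partial$ must then vanish identically. Hence $\Delta_0$ and $\Delta_1$ are linearly dependent.

On the other hand, an element of $e_\beta\Lambda e_\alpha$ defines a map $\Lambda e_\beta\to\Lambda e_\alpha$ by right multiplication, and the induced map $e_\alpha Y_\nu\to e_\beta Y_\nu$ is left multiplication by that element. Choose $1\ne\sigma\in P$. For $\lambda\in\bfk$ let $\phi_\lambda\colon F'\to F$ be the diagonal map with entries
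\[
e_{\beta_1}t^{\beta_1-\alpha_1-1}\bigl(t+\lambda(\sigma-1)\bigr)e_{\alpha_1}
\qquad\text{and}\qquad
e_{\beta_l}t^{\beta_l-\alpha_l}e_{\alpha_l}\quad(l\ge2).
\]
Since $(\sigma-1)t^n\equiv n\,\theta(\sigma)\,t^{n+1}\pmod{t^{n+2}}$, we get
\[
\Delta_0(\phi_\lambda)=1+\alpha_1\theta(\sigma)\lambda,\qquad
\Delta_1(\phi_\lambda)=1+(\alpha_1+m)\theta(\sigma)\lambda.
\]
These polynomials in $\lambda$ are linearly independent, because $m\,\theta(\sigma)\ne0$ in $\bfk$. This is a contradiction.
\end{proof}

\begin{remark}
The Euler form does not detect this obstruction. For $m>1$ the module $M=\Lambda e_0/t\Lambda e_0$ is resolved by $\Lambda e_1\to\Lambda e_0$, and $\chi(M,M)=\dim e_0M-\dim e_1M=1$, exactly as in the tame case.
\end{remark}

\begin{theorem}\label{th:local}
Assume $P\ne1$. Let $b\to F\to a\to b[1]$ be a triangle in $\Db(\fmod\Lambda)$ such that $F$ is a projective module, the cohomology of $a$ has finite length, and $\RHom_\Lambda(b,a)=0$. Then $a=0$.
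\end{theorem}

\begin{proof}
The triangle gives
\begin{equation}\label{eq:adj}
\RHom_\Lambda(a,a)\simeq\RHom_\Lambda(F,a).
\end{equation}
The right hand side is bounded. By Lemma \ref{lm:perfect} the complex $a$ is $\Lambda$-perfect, and hence so is $b$. Represent $a$ by a minimal complex $(F^\bullet,\partial)$.

Lemma \ref{lm:duality}(1) shows that $\RHom_\Lambda(a,b\otimes\omega)=0$. Therefore every morphism $a\to a\otimes\omega[1]$ factors through $F\otimes\omega[1]$, and so is homotopic to a chain map $\phi$ with $\phi^i=0$ for all $i\ne-1$. By Proposition \ref{pr:key}, $\partial^i=0$ for all $i\ne-1$.

Since the cohomology of $a$ is torsion, it follows that $F^i=0$ for $i\ne-1,0$ and that $\partial^{-1}$ is injective. Thus $a$ is a module of finite length and projective dimension at most one. By \eqref{eq:adj} we have $\Ext^1_\Lambda(a,a)=0$, and Proposition \ref{pr:rigid} gives $a=0$.
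\end{proof}

\section{Results for curves}\label{sc:curves}

\subsection{Decomposition of a skyscraper sheaf}

As in \cite{Oka11,KO}, we begin with the components of a skyscraper sheaf. Once they are known to split into their cohomology sheaves, the case distinction below is in the spirit of \cite{Oka11}.

\begin{proposition}\label{pr:point}
Let $X$ be a weakly ramified stacky curve all of whose stacky points are wild. Suppose that for some non-stacky closed point $x$ there is a triangle
\[
b\to\bfk(x)\to a\to b[1]
\]
in $\Db(\coh X)$ with $a\ne0$, $b\ne0$ and $\RHom(b,a)=0$. Then $X\simeq[\bP^1/V]$ for a finite group of translations $V$.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting.} By \eqref{eq:leray} the sheaves $\cE^i(b,a)$ have no global sections, so they are torsion free. At a stacky point $\xi$ we have $a_\xi\simeq b_\xi[1]$. Hence the $R$-modules $\Ext^i_\Lambda(a_\xi,a_\xi)$ are free. For $i\gg0$ they are also torsion, since $\Lambda\otimes_RK$ is semisimple, and so they vanish.

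By Lemma \ref{lm:perfect} the complex $a_\xi$ is $\Lambda$-perfect, and by Lemma \ref{lm:duality}(1) the $R$-module $\Ext^1_\Lambda(a_\xi,a_\xi\otimes\omega)$ is free. Proposition \ref{pr:key} now shows that the minimal complex representing $a_\xi$ has zero differential.

Consequently every cohomology sheaf $E$ of $a$ or $b$ is projective at each stacky point. For any coherent sheaf $E'$ we then have $\cE^i(E,E')=0$ for $i\ge2$, and $\cE^1(E,E')$ has finite length. By \eqref{eq:leray}, $\Ext^{i}(E,E')=0$ for $i\ge2$. Hence $a$ and $b$ are the direct sums of their shifted cohomology sheaves, and
\begin{equation}\label{eq:orth}
\RHom(\cH^i(b),\cH^j(a))=0\qquad\text{for all }i,j.
\end{equation}

\emph{Step 2: a vector bundle.} By \eqref{eq:orth}, a connecting map $\cH^i(a)\to\cH^{i+1}(b)$ can be an isomorphism only if both sides vanish.

Suppose first that $\cH^0(b)\to\bfk(x)$ is zero. Then $a=A$ and $b=B[-1]$ for sheaves which fit into an exact sequence $0\to\bfk(x)\to A\to B\to0$. If $x\in\Supp B$, there is a non-zero map $B\to\bfk(x)\to A$. If not, the sequence splits. Both possibilities contradict \eqref{eq:orth}.

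Hence $\cH^0(b)\to\bfk(x)$ is surjective. Then $a=A[1]$ and $b=B$, with an exact sequence
\[
0\to A\to B\to\bfk(x)\to0.
\]
The sheaf $A$ has no torsion at stacky points by Step 1. If $\bfk(y)\subset A$ for a non-stacky point $y$, then $y\in\Supp B$, and we again get a non-zero map $B\to A$. So $A$ is a locally projective bundle, say of rank $r\ge1$. The bundle $E=\cHom(A,A)$ is locally projective and self-dual, and
\[
\chi(E)=\chi(A,A)=-\chi(\bfk(x),A)=r.
\]

\emph{Step 3: Riemann--Roch.} For a stacky point $\xi$ let $\overline A=A_\xi/tA_\xi$, a projective $\bfk G$-module. By \eqref{eq:canonical}, the cokernel of $E\otimes\pi^*\omega_C\to E\otimes\omega_X$ at $\xi$ is filtered by the projective $\bfk G$-modules $\End_\bfk(\overline A)\otimes\rho^{-n}$, $1\le n\le\delta_\xi$. Lemma \ref{lm:duality}(2) gives $\chi(E\otimes\omega_X)=-r$, and therefore
\begin{equation}\label{eq:RR}
2r=(2-2g)r^2-\sum_\xi\ell_\xi,\qquad
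\ell_\xi=\sum_{n=1}^{\delta_\xi}\dim\bigl(\End_\bfk(\overline A)\otimes\rho^{-n}\bigr)^G.
\end{equation}

To compute $\ell_\xi$, write $\overline A=\operatorname{Ind}_\mu^GU$ and put
\[
s=\dim U=\frac rq,\qquad c=\dim\End_\mu(U),\qquad\nu=\frac{q-1}{m}.
\]
Then $s^2/m\le c\le s^2$, and $\nu$ is a positive integer because $\xi$ is wild. Since $\delta_\xi+1=m(q+\nu)$, the sum defining $\ell_\xi$, extended to include $n=0$, equals
\[
(q+\nu)\dim\End_P(\overline A)=(q+\nu)qs^2.
\]
As a representation of $\mu$ under conjugation, $\bfk P$ is the sum of the trivial representation and $\nu$ regular representations. So the term with $n=0$ is $\dim\Hom_\mu(U,\bfk P\otimes U)=c+\nu s^2$. Thus
\begin{equation}\label{eq:ell}
\ell_\xi=r^2+\nu(q-1)s^2-c\ \ge\ r^2.
\end{equation}
By \eqref{eq:RR} and \eqref{eq:ell}, $g=0$ and there is at most one stacky point. If there is none, then $X=\bP^1$. If there is one, then
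\[
2qs=q^2s^2-\frac{(q-1)^2}{m}s^2+c\ \ge\ qs^2\Bigl(q-\frac{q-2}{m}\Bigr).
\]
For $m\ge2$ we have $q\ge3$, so the last factor is at least $(q+2)/2>2$. This is impossible, and hence $m=1$.

\emph{Step 4: identification of $X$.} We now have $C=\bP^1$ and $G=P$. By the theorem of Harbater and Katz--Gabber \cite{Kat}, the $P$-extension $L/K$ is the completion of a $P$-Galois cover $Y\to\bP^1$ which is totally ramified over $\pi(\xi)$ and unramified elsewhere. Since $L\otimes_KL\simeq\prod_PL$, the normalization of $X$ in $\bfk(Y)$ is \'etale over $X$ and has trivial stabilizers. So it equals $Y$, and $X\simeq[Y/P]$.

By \eqref{eq:canonical}, $\deg\omega_Y=q\deg\omega_X=-2$, so $Y\simeq\bP^1$. Finally, a $p$-group of automorphisms of $\bP^1$ fixing $\infty$ consists of translations.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{th:classification}
Let $X$ be a weakly ramified stacky curve. Then $\Db(\coh X)$ has a non-trivial SOD if and only if $X$ has a tame stacky point or $X\simeq[\bP^1/V]$ for a finite, possibly trivial, group of translations $V$.
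\end{theorem}

\begin{proof}
Let $T$ be a simple sheaf supported at a tame stacky point. Since $\rho\ne1$, it is exceptional, and $\Ext^*(T,E)$ is finite-dimensional for every $E$. This gives the non-trivial SOD $\la T^\perp,T\ra$. The stack $[\bP^1/V]$ is the projectivization of a rank two bundle on $BV$, so the projective bundle formula decomposes its derived category into two copies of $\Db(\fmod\bfk V)$.

Now suppose that $X$ is of neither kind, and let $\Db(\coh X)=\la\cA,\cB\ra$. By Proposition \ref{pr:point}, for every non-stacky closed point $x$ the sheaf $\bfk(x)$ lies in $\cA$ or in $\cB$.

We argue next as in \cite[Section 3.1]{KO}. If $\bfk(x)$ lies in one component, then $x$ is outside the support of every object of the other. If both components contained such a sheaf, the two components of $\cO_X$ would have proper supports, which is absurd. By Remark \ref{rm:sod}(1) we may thus assume that all these sheaves lie in $\cB$. Then every object of $\cA$ is supported on the stacky points.

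Let $N$ be a common multiple of the orders of the stabilizers. At a stacky point $\xi$ we have $\Lambda\otimes_RK\simeq L^{|G|}$ as $\Lambda$-modules. So the free module $\Lambda^{N/|G|}$ embeds into $S^N$ with a cokernel $Q_\xi$ of finite length. Put
\[
F=\ker\Bigl(\cO_X^N\to\bigoplus_\xi Q_\xi\Bigr).
\]
At every stacky point $F_\xi$ is a non-zero free $\Lambda$-module.

Let $b\to F\to a$ be the triangle given by the SOD. The sheaves $\cE^i(b,a)$ are torsion, and they have no global sections by \eqref{eq:leray}, so they vanish. Thus $\RHom_\Lambda(b_\xi,a_\xi)=0$ at every stacky point. Theorem \ref{th:local} gives $a=0$, that is, $F\in\cB$. For every $a'\in\cA$ we obtain
\[
0=\RHom(F,a')\simeq\bigoplus_\xi(a'_\xi)^{\oplus N/|G_\xi|}.
\]
Hence $\cA=0$.
\end{proof}

\begin{corollary}\label{cr:counter}
A weakly ramified stacky curve is a counterexample to Conjecture \ref{cj:KO} if and only if its coarse space is $\bP^1$ and it has exactly one stacky point, at which $q>1$ and $m>1$. In particular, the curves $X_{q,m}$ of Example \ref{eg:main} are counterexamples.
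\end{corollary}

\begin{proof}
By Theorem \ref{th:classification} a counterexample has only wild stacky points. Each of them contributes $1+(q-2)/(qm)\in[1,2)$ to \eqref{eq:canonical}. For such curves, therefore, $\deg\omega_X<0$ if and only if $g=0$ and there is at most one stacky point. Among these, the curves $[\bP^1/V]$ are exactly those with no stacky point or with $m=1$, by Step 4 of the proof of Proposition \ref{pr:point}. Now apply Theorem \ref{th:classification}.
\end{proof}

\begin{corollary}\label{cr:modular}
If $p=2$ or $3$, the rigidification $\mathcal{M}$ of $\overline{\mathcal{M}}_{1,1}$ satisfies $\deg\omega_{\mathcal{M}}=-5/6$, and $\Db(\coh\mathcal{M})$ has no non-trivial SOD.
\end{corollary}

\begin{proof}
We use standard facts about $\overline{\mathcal{M}}_{1,1}$, for which see \cite{DR,KM}. The stack $\mathcal{M}$ is a stacky curve whose coarse space is the $j$-line $\bP^1$. Its only stacky point is the supersingular point $j=0$. The stabilizer there has order $12$ if $p=2$ and order $6$ if $p=3$. So $(q,m)=(4,3)$ and $(3,2)$, respectively.

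The Kodaira--Spencer isomorphism identifies $\omega_{\mathcal{M}}(\infty)$ with the square of the Hodge bundle, and the discriminant identifies the twelfth power of the Hodge bundle with $\cO(\infty)$. Hence $\deg\omega_{\mathcal{M}}=1/6-1=-5/6$. By \eqref{eq:canonical} the exponent of the different is $14$ for $p=2$ and $7$ for $p=3$. In both cases it equals $qm+q-2$, so $\mathcal{M}$ is weakly ramified and Corollary \ref{cr:counter} applies.
\end{proof}

\begin{remark}
The stack $[\bP^1/G]$ of Example \ref{eg:main} is obtained from $X_{q,m}$ by taking an $m$th root of the point $j=0$. Its derived category therefore has an SOD into $\Db(\coh X_{q,m})$ and $m-1$ exceptional objects. It also has an SOD into two copies of $\Db(\fmod\bfk G)$. Thus $\Db(\coh X_{q,m})$ is an indecomposable component of the derived category of a $\bP^1$-bundle.
\end{remark}

\section{Higher dimensions}\label{sc:higher}

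The following theorem completes the proof of Theorem \ref{th:intro}. The argument combines the rigidity of SODs under $\operatorname{Pic}^0$, found in \cite{KO}, with Pirozhkov's use of the Fourier--Mukai transform \cite{Pir23}. We give the details because our categories have unbounded Ext groups, so those results do not apply directly.

\begin{theorem}\label{th:product}
Let $X$ be one of the counterexamples described in Corollary \ref{cr:counter}, and let $J$ be an abelian variety. Then $\omega_{X\times J}$ is not nef, and $\Db(\coh(X\times J))$ has no non-trivial SOD.
\end{theorem}

\begin{proof}
The canonical bundle has negative degree on the fibers of the projection $f\colon X\times J\to J$, which proves the first assertion.

Let $E$ be the direct sum of $\cO_X$, $\pi^*\cO_{\bP^1}(1)$, and the simple sheaves at the stacky point. The thick subcategory generated by $E$ contains all torsion sheaves and all $\pi^*\cO_{\bP^1}(n)$. Every vector bundle contains a sum of such line bundles with torsion quotient, so $E$ is a classical generator of $\Db(\coh X)$.

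Let $H$ be a classical generator of $\Db(\coh J)$. The structure sheaf of the diagonal of $J$ lies in the thick subcategory generated by $H\boxtimes H$ \cite{BvdB}. Convolving with it, we see that any object $E'$ on $X\times J$ lies in the thick subcategory generated by $\bR\mathrm{pr}_{X*}(E'\otimes f^*H)\boxtimes H$. Hence $E\boxtimes H$ is a classical generator.

Suppose that $\la\cA,\cB\ra$ is a non-trivial SOD, and let $b\to E\boxtimes H\to a$ be the corresponding triangle. Then $a$ and $b$ are non-zero classical generators of $\cA$ and $\cB$. This triangle and the vanishing of $\RHom(b,a)$ persist after extending the base field. By Remark \ref{rm:sod}(2) we may therefore assume that $\bfk$ is uncountable.

Put $\cG=\bR f_*\bR\cHom(b,a)$. This is a bounded below complex on $J$ with coherent cohomology. Let $\widehat\cG$ be its Fourier--Mukai transform on the dual abelian variety $\widehat J$. The derived fiber of $\widehat\cG$ at a point $\mathcal{L}\in\widehat J(\bfk)$ is $\RHom(b,a\otimes f^*\mathcal{L})$. By the Koszul complex and Nakayama's lemma, it vanishes exactly when $\mathcal{L}$ lies outside
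\[
Z=\bigcup_i\Supp\cH^i(\widehat\cG).
\]
Thus
\[
\Sigma:=\widehat J(\bfk)\setminus Z=\{\mathcal{L}\mid\cA\otimes f^*\mathcal{L}\subset\cA\}.
\]
The set $\Sigma$ contains the origin and is closed under addition. In particular $Z$ is a countable union of proper closed subsets. As $\bfk$ is uncountable, for any $\mathcal{L}$ there is a point outside $Z\cup(\mathcal{L}-Z)$, and so $\mathcal{L}\in\Sigma+\Sigma\subset\Sigma$. Hence $\widehat\cG=0$, and $\cG=0$ by Mukai's inversion theorem \cite{Muk}.

For a closed point $y\in J$ let $a_y$ and $b_y$ be the derived restrictions of $a$ and $b$ to $X\times\{y\}$. Base change gives $\RHom(b_y,a_y)=0$. Moreover $a_y\oplus b_y$ is a classical generator of $\Db(\coh X)$, because the restriction of $E\boxtimes H$ is a non-empty sum of shifts of $E$. By Remark \ref{rm:sod}(2) and Corollary \ref{cr:counter}, exactly one of $a_y$ and $b_y$ is zero.

So $J$ is the disjoint union of the non-empty closed sets $f(\Supp a)$ and $f(\Supp b)$. This contradicts the connectedness of $J$.
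\end{proof}

\end{document}
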